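# A short elementary proof that $PSL_2(\mathbb Z[1/p])$ has exponential Dehn function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taback proved that $PSL_2(\mathbb Z[1/p])$ has exponential Dehn function for every prime $p$. We give a direct proof using words and $2\times2$ matrices. Its only structural input is $PSL_2(\mathbb Z)\cong\mathbb Z/2*\mathbb Z/3$. The upper bound is an induction on the number of syllables in a word, and the lower bound is a telescoping sum.

## 1. Introduction

Fix a group with a finite generating set. A word $w$, not necessarily reduced, has length $|w|$ and value $\bar w$ in the group. It is *null* if $\bar w=1$. Given a finite set $R$ of null words, $\operatorname{Area}(w)$ is the least $m$ such that $w$ is freely equal to a product
$$\prod_{i=1}^m v_i\rho_i^{\pm1}v_i^{-1},\qquad \rho_i\in R. \tag{1}$$
If every null word has such an expression, then $R$ gives a finite presentation, with *Dehn function*
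$$\delta(n)=\max\{\operatorname{Area}(w): w\text{ null},\ |w|\le n\}.$$
Write $\varphi\preceq\psi$ if $\varphi(n)\le K\psi(Kn+K)+Kn+K$ for some constant $K$, and $\varphi\simeq\psi$ if also $\psi\preceq\varphi$. Up to $\simeq$, the Dehn function does not depend on the finite presentation [3, Prop. 1.3.3].

**Theorem** (Taback [15]). *For every prime $p$, the group $\Gamma=PSL_2(\mathbb Z[1/p])$ is finitely presented and its Dehn function is $\simeq 2^n$.*

### Previous proofs

Taback works in the product of the hyperbolic plane and the Bruhat–Tits tree, with horoballs removed. For the upper bound she constructs an asynchronous combing, using the Lubotzky–Mozes–Raghunathan theorem [13], and applies a theorem of Bridson [2]. For the lower bound she projects onto a horosphere. This uses the Dehn function of the Baumslag–Solitar group $BS(1,p^2)$ and the equivalence of geometric and combinatorial Dehn functions [5].

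We know of no other written proof, but one can be assembled from general results. Start from Ihara's decomposition of $\Gamma$ as an amalgam of two modular groups ([11], [14, II.1.4]).

* For the upper bound, estimate the distortion of the edge group and apply a combination theorem such as that of Llosa Isenrich and Weis [12, Thm. B]. Alternatively, use asynchronous automatic structures on amalgams [1, 8].
* For the lower bound, pass to a finite-index subgroup with a finite two-dimensional classifying space. Then apply Gersten's subgroup theorem ([9], generalized in [10]) and the exponential lower bound for homological fillings in a Baumslag–Solitar subgroup.

### What is new

The contribution is a complete proof, in Sections 2–4, that invokes none of these results. It needs no model space, tree, combing or van Kampen diagram, and it proves finite presentability along the way.

The main simplification is the lower bound. We restrict the word length of $PSL_2(\mathbb Z)$ to $\Gamma_0(p)$, extend it by zero to $\Gamma$, and add up its increments along half of the generators. This sum is bounded on relators and exponentially large on an explicit commutator.

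The underlying ideas are classical. Lemmas 1 and 2 prove Ihara's decomposition directly. Section 3 combines Schreier rewriting with the usual reduction of words in an amalgam (compare [6]). Bounding area by a cochain is the discrete Stokes argument (compare [8, 9]), and our test words are modelled on the standard Baumslag–Solitar loops.

Dison [7, Thm. 6.1] also bounds area below by distances in an edge group, by mapping van Kampen diagrams to the Bass–Serre tree. His statement gives at most a quadratic bound here, because $\Gamma_0(p)$ is undistorted in both factors.

## 2. Two modular groups

Elements of $\Gamma$ are matrices up to sign. Let
$$A=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\right\},\qquad 
B=\left\{\begin{pmatrix}a&b/p\\pc&d\end{pmatrix}\right\},\qquad C=A\cap B,$$
where $a,b,c,d\in\mathbb Z$ and $ad-bc=1$. Thus $A=PSL_2(\mathbb Z)$, and $B$ is its conjugate by $\operatorname{diag}(p,1)$. In this notation, an element of $A$ lies in $C$ exactly when $p\mid c$, and an element of $B$ lies in $C$ exactly when $p\mid b$. Reducing $a,b,c,d$ modulo $p$ shows that $C$ has finite index in both groups.

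We use the classical fact [14, I.4.2] that $A=\langle s\rangle*\langle r\rangle$, and hence $B=\langle t\rangle*\langle q\rangle$, where
$$s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad 
r=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\quad 
t=\begin{pmatrix}0&-1/p\\p&0\end{pmatrix},\quad 
q=\begin{pmatrix}0&-1/p\\p&1\end{pmatrix}$$
have orders $2,3,2,3$. Put $u(\lambda)=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}$ and $h=\operatorname{diag}(p,1/p)$. Then
$$sr=u(1),\qquad tq=u(1/p),\qquad st=h,\qquad h\,u(\lambda)\,h^{-1}=u(p^2\lambda). \tag{2}$$

Let $X=\{s,r\}$ and $Y=\{t,q\}$. An *$X$-word* is a word in $X^{\pm1}$, and similarly for $Y$. The *syllables* of a word are its maximal nonempty $X$-subwords and $Y$-subwords.

**Lemma 1.** *The set $X\cup Y$ generates $\Gamma$.*

*Proof.* The group $A$ is transitive on $\mathbb Q\cup\{\infty\}$, so it suffices to generate the stabilizer of $\infty$ in $\Gamma$. This stabilizer consists of the elements $u(\lambda)h^k$ with $\lambda\in\mathbb Z[1/p]$ and $k\in\mathbb Z$. By (2), it is generated by $sr$ and $st$. ∎

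**Lemma 2.** *Every nonempty null word has a syllable with value in $C$.*

*Proof.* Suppose not. Then the word has at least two syllables, so its number $m$ of $Y$-syllables is positive. Lift the values of the syllables to $SL_2$, and multiply the matrix of each $Y$-syllable by $p$. This gives integer matrices with product $\pm p^mI\equiv0\pmod p$.

Now work modulo $p$, and let $E=\begin{pmatrix}0&1\\0&0\end{pmatrix}$. Each $Y$-syllable gives a matrix $bE$ with $b\ne0$. Each $X$-syllable gives an invertible matrix $M$ with lower left entry $c\ne0$, and $EME=cE$. So the product is a nonzero multiple of $M'EM''$ with $M'$ and $M''$ invertible. It is therefore nonzero, a contradiction. ∎

## 3. The upper bound

Let $R$ be the finite set of **all null words with at most two syllables and length at most $L$**, where $L\ge3$ is chosen in the next lemma. A *move* replaces a subword $z$ by $z'$, where $z(z')^{-1}\in R$. If one move takes $w$ to $w'$, then $\operatorname{Area}(w)\le\operatorname{Area}(w')+1$.

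**Lemma 3.** *For $L$ large enough, every $X$-word $x$ with value in $C$ can be changed into a $Y$-word of length at most $(L-1)|x|$ by free equalities and at most $|x|$ moves. The same holds with $X$ and $Y$ exchanged.*

*Proof.* Choose $X$-words representing the finitely many right cosets of $C$ in $A$, with the empty word representing $C$. Write $x=x_1\cdots x_m$ as a product of letters, and let $\tau_j$ be the representative of $C\,\overline{x_1\cdots x_j}$. Both $\tau_0$ and $\tau_m$ are empty, so $x$ is freely equal to
$$z_1\cdots z_m,\qquad\text{where } z_j=\tau_{j-1}x_j\tau_j^{-1}.$$
Each $z_j$ has value in $C\subset B$ and belongs to a finite list of words that does not depend on $x$. For each $z$ on this list, choose a $Y$-word $z'$ with the same value. If $L\ge|z|+|z'|$ for all these pairs, the moves $z_j\to z_j'$ do what is required. The other case is symmetric. ∎

Fix such an $L$.

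**Proposition 4.** *For $k\ge1$, a null word $w$ with at most $k$ syllables has area at most $L^k|w|$. Hence $\Gamma=\langle X\cup Y\mid R\rangle$ and $\delta(n)\le nL^n$.*

*Proof.* Suppose first that $w$ has one syllable. It is null in $\mathbb Z/2*\mathbb Z/3$, so it contains two adjacent letters from the same cyclic factor. One move replaces them by at most one letter. Repeating this gives $\operatorname{Area}(w)\le|w|$.

Now suppose that $w$ has $k\ge2$ syllables. By Lemma 2, one of them has value in $C$. Rewrite it in the other alphabet by Lemma 3, so that it merges with its neighbours. After at most $|w|$ moves, we have a null word with at most $k-1$ syllables and length at most $(L-1)|w|$. By induction,
$$\operatorname{Area}(w)\le|w|+L^{k-1}(L-1)|w|\le L^k|w|.\qquad∎$$

## 4. The lower bound

Define $f:\Gamma\to\mathbb Z$ by
$$f(g)=\begin{cases}\text{the length of a shortest $X$-word with value }g,& g\in C,\\ 0,& g\notin C.\end{cases}$$
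A word $w=e_1\cdots e_m$, read from a point $g\in\Gamma$, traces the path $g_j=g\,\overline{e_1\cdots e_j}$. Add up the increments of $f$ along the $X$-letters only:
$$\Phi_g(w)=\sum_{j\,:\,e_j\in X^{\pm1}}\bigl(f(g_j)-f(g_{j-1})\bigr).$$
The sum telescopes along each $X$-syllable, which therefore contributes $f(\text{its end})-f(\text{its start})$.

**Lemma 5.** *Every null word $w$ satisfies $|\Phi_1(w)|\le L\operatorname{Area}(w)$.*

*Proof.* A relator $\rho\in R$ has at most one $X$-syllable $x$. Its value is either trivial or inverse to the value of a $Y$-word, so $\bar x\in C$. Thus, wherever $\rho$ is read from, the two endpoints of $x$ lie both in $C$ or both outside $C$. In the first case their $f$-values differ by at most $|x|$, by the triangle inequality. In the second case both values are $0$. Hence $|\Phi_g(\rho)|\le L$ for all $g\in\Gamma$.

The sum $\Phi$ is additive under concatenation of paths and changes sign when a path is reversed. In particular, it is unchanged by free reduction. So (1) gives
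$$\Phi_1(w)=\sum_{i=1}^m\pm\Phi_{\bar v_i}(\rho_i),$$
which has absolute value at most $Lm$. ∎

**Proposition 6.** *For all $n\ge0$, we have $\delta(8n+8)\ge 2p^{2n}/L$.*

*Proof.* Put $N=p^{2n}$ and consider the words
$$v=(st)^n\,sr\,(st)^{-n},\qquad w=v\,(tq)\,v^{-1}(tq)^{-1}.$$
By (2), $\bar v=u(N)$ commutes with $tq=u(1/p)$. So $w$ is null, and $|w|=8n+8$.

Call the endpoints of syllables *corners*, and let $\pi$ range over the prefixes of $(st)^n$, including the empty one. Read from $u(\lambda)$, the word $v^{\pm1}$ has as corners first the points $u(\lambda)\bar\pi$ and then, in reverse order, the points $u(\lambda\pm N)\bar\pi$. So the loop traced by $w$ from $1$ has one corner
$$u(\lambda)\bar\pi\quad\text{for each prefix $\pi$ and each }\lambda\in\{0,\ N,\ N+1/p,\ 1/p\}.$$

The bottom row of this matrix is $\pm(0,p^{-k})$ if $\pi=(st)^k$, and $\pm(p^{-k},0)$ if $\pi=(st)^ks$. The bottom row of an element of $C$ lies in $p\mathbb Z\times\mathbb Z$. So a corner in $C$ must have $\pi$ empty, and then $\lambda$ must be an integer.

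Only two corners therefore lie in $C$. One is the base point $1$, where $f=0$. The other is $u(N)$, where an $X$-syllable ends and a $Y$-syllable begins. Hence
$$\Phi_1(w)=f(u(N))=2N,$$
the last equality holding because $u(N)=(sr)^N$ is in normal form in $\langle s\rangle*\langle r\rangle$. Lemma 5 now gives $\operatorname{Area}(w)\ge2N/L$. ∎

Propositions 4 and 6 give $\delta\simeq2^n$. **This proves the Theorem.**

As in [15], it follows that $\Gamma$ has solvable word problem. It also follows that $\Gamma$ is not automatic, since automatic groups satisfy a quadratic isoperimetric inequality [8, Thm. 2.3.12].

## Appendix. The combing

On the way to the Theorem, Taback shows that $\Gamma$ has a combing of bounded asynchronous width. This is a choice of paths $\sigma_g$ from $1$ to $g$ such that paths to adjacent elements stay uniformly close after monotone reparametrization. Our proof does not use this statement. For completeness, we recover it by the standard argument for amalgams (compare [1]).

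By Lemmas 1 and 2, $\Gamma=A*_CB$. Choose $X$-words representing $A/C$ and $Y$-words representing $B/C$, with the empty word representing $C$. By the normal form theorem [14, I.1.2], each $g\in\Gamma$ is uniquely $\bar\tau_1\cdots\bar\tau_kc$, where $c\in C$ and the $\tau_i$ are nonempty representatives taken alternately from the two lists. Add a finite generating set $Z$ of $C$ to the generators, and put
$$\sigma_g=\tau_1\cdots\tau_k\gamma_c,$$
where $\gamma_c$ is a shortest $Z$-word for $c$.

Let $e$ be a generator or the inverse of one. By symmetry, assume $e\in A$. Uniqueness of normal forms gives $\sigma_g=\pi\tau\gamma_c$ and $\sigma_{ge}=\pi\tau'\gamma_{c'}$, with a common prefix $\pi$ and possibly empty representatives $\tau,\tau'$ of $A/C$.

The Cayley graph of $A$ with respect to $X\cup Z$ is hyperbolic. Since $C$ has finite index in $A$, the tails $\alpha=\tau\gamma_c$ and $\beta=\tau'\gamma_{c'}$ are quasigeodesics in this graph, with uniform constants. They start together and end at most $1$ apart. In a hyperbolic space, such quasigeodesics lie at uniformly bounded Hausdorff distance from each other [4, III.H.1.7].

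It remains to match their vertices monotonically. If $\alpha$ is empty, then $\beta$ has bounded length and there is nothing to prove. Otherwise choose $j(i)$ with $\beta(j(i))$ uniformly close to $\alpha(i)$, matching the starts and the ends. The steps of $j$ are bounded, because $\beta$ is a quasigeodesic.

Suppose $i'<i$ and $j(i')>j(i)$. Then $j$ returns within a bounded distance of $j(i')$ at some time $i''\ge i$. So $\alpha(i')$ and $\alpha(i'')$ are uniformly close, which bounds $i''-i'$ and hence $j(i')-j(i)$. Thus $j$ stays uniformly close to the nondecreasing function $i\mapsto\max_{i'\le i}j(i')$. This function has bounded steps and gives the required reparametrization.
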